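\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[CLTs for component counting processes]
{Distribution-Free Central Limit Theorems for Component Counting Processes}
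\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Betti number, extreme sample cloud, functional central limit theorem, geometric graph, percolation, Stein's method.}

\begin{abstract}
We study the number of connected components of the geometric graph on a Poisson sample in $\bbr^d$, with no assumption on the underlying distribution or on the radius. Up to factors depending only on $d$, its variance $\sigma^2$ equals the expected number of components that are created or merged when the sample is doubled. The standardized count lies within Wasserstein distance $O(\sigma^{-1}\log\log\sigma)$ of the normal law, which is optimal up to the iterated logarithm. Hence the count is asymptotically normal if and only if its variance diverges. We also prove a distribution-free functional central limit theorem in the radius. The variance estimate and the normal approximation hold as well, with absolute constants, for the number of clusters of bond percolation on any finite graph with any edge probabilities.
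\end{abstract}

\maketitle

\section{Introduction}

The geometric graph $G(\X,t)$, introduced by Gilbert \cite{gilbert}, joins two points of a finite set $\X\subset\bbr^d$ when their distance is at most $t$. Its most basic global statistic is the number $K(\X,t)$ of connected components. This is the zeroth Betti number of the union of the balls of radius $t/2$ around $\X$, and also the number of single-linkage clusters at level $t$. We ask when $K(\X,t)$ has Gaussian fluctuations if $\X$ is a random sample.

The known answers are tied to particular regimes. For $n$ points from a bounded density and $nt_n^d$ tending to a positive constant, central limit theorems (CLTs) follow from stabilization; see \cite{penrose:yukich} and Chapter 13 of \cite{penrose:book}. They were extended to higher Betti numbers in \cite{ysa} and \cite{krebs:polonik}, and a functional version on cylinders appears in \cite{krebs:hirsch}. The range between this regime and connectivity was treated only recently, by Penrose and Yang \cite{penrose:yang}. They take a continuous positive density on a regular compact domain and show that isolated vertices dominate. In each case the proof begins by identifying what the graph looks like locally.

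For unbounded distributions there is no single local picture. The sample has a dense core surrounded by layers of ever sparser components, a phenomenon called topological crackle \cite{abw}, \cite{owada:adler}. Owada \cite{owada:fclt} proved functional central limit theorems (FCLTs) for subgraph counts outside an expanding ball, for spherically symmetric densities with regularly varying or (sub)exponential tails. The normalization there depends on the tail and on the position of the ball relative to the weak core, where the intensity is of order one. Betti numbers of such clouds were later studied in \cite{owada:betti} and \cite{owada:wei}, again under symmetry and tail conditions. Components are harder to count than subgraphs, since the cloud passes through the percolation threshold near the weak core, and the dependence has no bounded range.

We show that for the number of components no such hypothesis is needed. For every intensity measure and every radius, the variance $\sigma^2$ is comparable to one first-moment quantity, and
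\begin{equation}\label{e:intro}
d_W\Bigl(\frac{K-\E K}{\sigma},\,\NN\Bigr)\le C\,\frac{\log\log(\sigma^2+16)}{\sigma}.
\end{equation}
Here $d_W$ is the Wasserstein distance, $\NN$ is standard normal, and $C$ depends only on $d$. An FCLT in $t$ holds in the same generality. The model for such a statement is the infinite occupancy scheme of Karlin \cite{karlin}, in which the number of occupied boxes is asymptotically normal whenever its variance diverges (Dutko \cite{dutko}). That scheme is the special case of a distribution whose atoms are more than $t$ apart, and its Poissonized count is a sum of independent indicators.

Our proof uses only that a point cannot have many pairwise non-adjacent neighbors. It therefore also gives \eqref{e:intro} for the number of clusters of bond percolation on an arbitrary finite graph. CLTs for that count were known on $\mathbb Z^d$ \cite{cox:grimmett}, \cite{penrose:clt}, \cite{zhang}, on trees \cite{krt}, and, by recent work \cite{amc}, on quasi-transitive graphs of subexponential growth and certain amenable Cayley graphs. We know of no earlier result for all graphs. An analogue for random matchings is Kahn's normal law \cite{kahn}.

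There are three ingredients. The first is a reverse Poincar\'e inequality: the total influence of the points exceeds the variance by at most an arbitrarily small power of the ratio between sample size and variance. The second is a bound on second differences. It rests on the cluster fluctuation argument of Aizenman, Kesten and Newman \cite{akn}, which Chatterjee and Sen \cite{chatterjee:sen} combined with Stein's method for minimal spanning trees. The third removes the dependence on the sample size: we always reveal next the point that is \emph{least} likely to affect $K$. Along this filtration we apply Stein's method, in the manner of Chatterjee \cite{chatterjee}. To our knowledge the first and third ingredients are new.

Section \ref{s:process} defines the process and its normalization, and Section \ref{s:examples} evaluates the normalization for some standard densities. Sections \ref{s:euclid} and \ref{s:starfree} state the results for geometric graphs and for percolation. The proofs are in Section \ref{s:proof}, and the standard tools they use are stated in the Appendix.

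Two limits on the scope should be noted. We approximate by the Gaussian law with the same covariance and do not compute limiting covariances, which need not exist in this generality. We also do not know whether the iterated logarithm in \eqref{e:intro} can be removed.

\section{Component Counting Process}\label{s:process}

Let $\mu$ be a finite Borel measure on $\bbr^d$, and let $\PP$ be a Poisson point process with intensity measure $\mu$. Atoms are allowed, and coincident points count as distinct adjacent vertices. The \textit{component counting process} is
$$
K(t):=K(\PP,t),\qquad t\ge0 .
$$
Its paths are non-increasing and right-continuous. The extreme sample clouds of \cite{owada:fclt} correspond to $\mu(dx)=nf(x)\one\{\|x\|\ge R_n\}\,dx$.

\begin{definition}
Let $\PP'$ be an independent copy of $\PP$. The \textit{doubling number} is
$$
\tau(t):=\E\sum_A\bigl|K(\PP\cap A,t)-1\bigr|,
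$$
where $A$ runs over the components of $G(\PP\cup\PP',t)$.
\end{definition}

A component made only of new points contributes $1$, and a component that joins $k$ old ones contributes $k-1$. In the occupancy scheme with masses $\mu_i$, we have $\tau=\sum_ie^{-\mu_i}(1-e^{-\mu_i})$, which is exactly the variance; compare \cite{ghp}. In general, with $B(x,t)$ the closed ball,
\begin{equation}\label{e:tau.bounds}
\int e^{-2\mu(B(x,t))}\,\mu(dx)\ \le\ \tau(t)\ \le\ 2\,\E K(t).
\end{equation}
The left side is the expected number of points of $\PP'$ that are isolated in $\PP\cup\PP'$. The right side holds because the term of $A$ is at most $K(\PP\cap A,t)+K(\PP'\cap A,t)$.

\section{The Normalization for Unbounded Samples}\label{s:examples}

We illustrate \eqref{e:tau.bounds} with the densities used as examples in \cite{owada:fclt}, keeping the whole cloud, core included. Let $\mu(dx)=nf(x)dx$, where $f$ is spherically symmetric and radially non-increasing. At most $3^d$ components meet $B(0,t)$. If $x$ is the innermost point of any other component, then $B(x,t)$ contains an empty open ball of radius $t/2$, determined by $x$, on which $f\ge f(x)$. Hence
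\begin{equation}\label{e:radial}
\int_E nf(x)\,e^{-c_1nt^df(x)}dx\le\tau(t)\le2\,\E K(t)\le2\cdot3^d+2\int nf(x)\,e^{-c_2nt^df(x)}dx,
\end{equation}
where $E$ is any set on which $\sup_{B(x,t)}f/f(x)$ is bounded, and $c_1$ depends on that bound.

\begin{example}
Let $f(x)=C/(1+\|x\|^\alpha)$ with $\alpha>d$. For fixed $t>0$ we may take $E=\bbr^d$, and both integrals in \eqref{e:radial} have order $n^{d/\alpha}$, the volume of the weak core. So $\tau(t)\asymp\E K(t)\asymp n^{d/\alpha}$.
\end{example}

\begin{example}
Let $f(x)=Ce^{-\|x\|^\gamma/\gamma}$ and $d\ge2$. If $0<\gamma\le1$, the same calculation gives $\tau(t)\asymp\E K(t)\asymp(\log n)^{d/\gamma-1}$. If $\gamma>1$, which includes the normal law, take the radius $t_n=t(\log n)^{1/\gamma-1}$ and $E=B\bigl(0,(2\gamma\log n)^{1/\gamma}\bigr)$. Then $\tau(t_n)\asymp\E K(t_n)\asymp(\log n)^{d-1}$.
\end{example}

In each case the theorems below give the order of the variance, a CLT with a rate, and a non-degenerate Gaussian approximation of the whole process.

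\section{Geometric Graph Case}\label{s:euclid}

\subsection{Variance and Normal Approximation}
Throughout, $\ell(x):=\log\log(x+16)$, and $d_W(X,Y)$ is the supremum of $|\E\phi(X)-\E\phi(Y)|$ over $1$-Lipschitz functions $\phi$.

\begin{theorem}\label{t:main}
There is a constant $C$, depending only on $d$, such that for every finite measure $\mu\ne0$ and every $t\ge0$, with $\sigma^2=\Var K(t)$,
$$
C^{-1}\tau(t)\le\sigma^2\le C\,\tau(t)
\qquad\text{and}\qquad
d_W\Bigl(\frac{K(t)-\E K(t)}{\sigma},\,\NN\Bigr)\le\frac{C\,\ell(\sigma^2)}{\sigma}.
$$
In particular, along any sequence of measures and radii, the standardized count converges in law to $\NN$ if and only if the doubling number tends to infinity.
\end{theorem}

Since $K(t)$ is integer-valued, $\sigma\to\infty$ is necessary for a normal limit. For the same reason the Wasserstein distance is at least a constant times $1/\sigma$ when $\sigma\ge1$.

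\subsection{The FCLT}
Let $(\mu_n)$ be any sequence of finite measures, with component counting processes $K_n$. Fix $a\ge0$ and put
$$
\nu_n:=\E K_n(a),\qquad X_n(t):=\nu_n^{-1/2}\bigl(K_n(t)-\E K_n(t)\bigr),\quad t\ge a .
$$
Radii that vary with $n$ are covered by dilating $\mu_n$. Let $\mathrm{BL}$ be the set of functionals on bounded paths in $\mathcal D[a,\infty)$ that are measurable with respect to the coordinates, bounded by $1$, and $1$-Lipschitz for the supremum norm.

\begin{theorem}\label{t:fclt}
Suppose that $\nu_n\to\infty$. The centered Gaussian process $Z_n$ with the covariance function of $X_n$ has a version with bounded paths in $\mathcal D[a,\infty)$, and
$$
\sup_{\Psi\in\mathrm{BL}}\bigl|\E\Psi(X_n)-\E\Psi(Z_n)\bigr|\to0,\qquad n\to\infty .
$$
In particular, $(X_n)$ and $(Z_n)$ have the same weak limits in $\mathcal D[a,\infty)$.
\end{theorem}

\subsection{Samples of Fixed Size}
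Let $\X_n$ consist of $n$ independent points with law $P_n$, let $W_n\subset\bbr^d$ be a Borel set, and let $t_n\ge0$. Put $\widetilde K_n:=K(\X_n\cap W_n,t_n)$. Let $\sigma_n^2$ and $\tau_n$ be the variance and the doubling number at radius $t_n$ for the intensity measure $nP_n(\,\cdot\cap W_n)$.

\begin{theorem}\label{t:iid}
If $\tau_n\to\infty$ and $\tau_n=o(n)$, then $\Var\widetilde K_n\sim\sigma_n^2$ and $(\widetilde K_n-\E\widetilde K_n)/\sigma_n\Rightarrow\NN$.
\end{theorem}

The condition $\tau_n=o(n)$ is automatic if $P_n=P$ is fixed and $nt_n^d\to\infty$. Indeed, only $O(1+t_n^{-d})$ components meet a given ball, and a large ball contains most of the sample. In the setting of \cite{penrose:yang}, the Poisson variance is shown to diverge for $d\ge2$, while the variance asymptotics and the CLT for fixed sample size are proved for $d\ge3$. Theorem \ref{t:iid} supplies the planar case for the number of components.

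\begin{remark}
Theorem \ref{t:main} fails for the first Betti number, already in the plane. Put very large masses at the points $(i/(2k),\pm1)$, $0\le i\le k$, and mass $\log2$ at the origin. The closed unit discs around the former points enclose $k$ holes. Adding the disc at the origin turns the nerve into a cone. So the first Betti number is $k$ or $0$, each with probability close to $1/2$.
\end{remark}

\section{Star-Free Graph Case}\label{s:starfree}

\subsection{The Setup}
Let $H$ be a finite graph. Write $x\sim y$ if $x$ and $y$ are equal or adjacent, and call them neighbors. Let $N(x)$ be the set of neighbors of $x$, and $N(A):=\bigcup_{x\in A}N(x)$. We call $H$ \textit{$\Delta$-star-free} if no $N(x)$ contains more than $\Delta$ pairwise non-adjacent vertices. By comparing volumes, geometric graphs in $\bbr^d$ are $3^d$-star-free. The \textit{clusters} of a vertex set $S$ are the components of the subgraph that it induces, and $K(S)$ is their number.

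A \textit{system} on $H$ consists of a vertex set $\xi$ and weights $w_x\ge0$. We write $w(A)=\sum_{x\in A}w_x$, and call $m:=\sum_xw_x$ the \textit{mass}. Each vertex $x$ carries an independent Poisson clock of rate $w_x$. Let $\omega_u$ be the union of $\xi$ and the vertices whose clocks ring in $[0,u]$. Then $\omega:=\omega_1$ is site percolation on $H$ with arbitrary probabilities. Put
$$
K:=K(\omega),\qquad\sigma^2:=\Var K,\qquad\tau:=\E\sum_{A\text{ cluster of }\omega_2}\bigl|K(\omega\cap A)-1\bigr| .
$$

\subsection{The CLT for Percolation Clusters}

\begin{theorem}\label{t:starfree}
There is a constant $C$, depending only on $\Delta$, such that every system on a $\Delta$-star-free graph satisfies $C^{-1}\tau\le\sigma^2\le C\tau$ and, if $\sigma>0$,
$$
d_W\bigl((K-\E K)/\sigma,\,\NN\bigr)\le C\,\ell(\sigma^2)/\sigma .
$$
\end{theorem}

Some hypothesis on $H$ is needed, as a large star with a random center shows. For bond percolation none is needed.

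\begin{corollary}
Let $K$ be the number of clusters of bond percolation on a finite graph, with edge probabilities $p=(p_e)$. Then, with absolute constants,
$$
\Var_pK\asymp\E_pK-\E_{2p-p^2}K,
$$
and \eqref{e:intro} holds whenever the variance is positive.
\end{corollary}

\begin{proof}
Let the vertices of $H$ be the vertices and the edges of the given graph. Join each edge to its endpoints and to the edges that share an endpoint with it. Every $N(x)$ is a union of at most two cliques, so $H$ is $2$-star-free. Let $\xi$ consist of the original vertices and the edges with $p_e=1$, and put $w_e=-\log(1-p_e)$ for the other edges. Every cluster of $\omega_2$ meets $\xi$, so $\tau=\E K(\omega_1)-\E K(\omega_2)$.
\end{proof}

The same construction covers random hypergraphs with edges of bounded size.

\section{Proof of Main Results}\label{s:proof}

We work with systems on $\Delta$-star-free graphs until Section \ref{s:back}. The letter $C$ denotes a constant that may change from line to line. It depends only on $\Delta$, on an exponent $q$ when one is present, and, from Section \ref{s:explore} on, on the number $k$ of graphs.

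Let $\CC_x(S)$ be the set of clusters of $S$ that meet $N(x)$, and $c_x(S):=|\CC_x(S)|\le\Delta$. With $D_xK(S):=K(S\cup\{x\})-K(S)$, we have
\begin{align}
D_xK&=1-c_x,\notag\\
D_xD_yK&=\bigl(|\CC_x\cap\CC_y|-1\bigr)_+-\one\{x\sim y,\ \CC_x\cap\CC_y=\emptyset\}.\label{e:D2}
\end{align}
Indeed, if $x\sim y$ or $\CC_x\cap\CC_y\neq\emptyset$, adding both vertices changes $K$ by $1-|\CC_x\cup\CC_y|$. Otherwise their effects add.

Adding $x$ is a \textit{birth} if $c_x=0$ and a \textit{merger} if $c_x\ge2$. With $z_x:=w(N(x))$, the mean rates of births and mergers at time $u$ are
$$
I_0(u):=\sum_{x\notin N(\xi)}w_xe^{-uz_x},\qquad I_2(u):=\sum_xw_x\,\P\bigl(c_x(\omega_u)\ge2\bigr).
$$
Put $I:=I_0+I_2$ and $\Theta:=\int_1^2I(u)\,du$. For $\kappa(u):=\E K(\omega_u)$, Lemma \ref{l:poisson} gives
\begin{equation}\label{e:kappa}
I_2-I_0\le-\kappa'\le\Delta I_2 .
\end{equation}

If $c_x(\omega_v)\ge2$, choose two neighbors of $x$ in different clusters of $\omega_v$ and call them \textit{witnesses}. Then $c_x(S)\ge2$ for each $S\subset\omega_v$ that contains them. Given $\omega_v$, its vertices belong to $\omega_u$ independently, each with probability at least $u/v$. Since $I_0$ is non-increasing, we get
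\begin{equation}\label{e:thin}
I_2(v)\le(v/u)^2I_2(u),\qquad I(v)\le(v/u)^2I(u),\qquad0<u\le v .
\end{equation}

\begin{lemma}\label{l:theta}
$(i)$ $\tau\le\Delta\Theta$ and $\Theta\le C\sigma^2$.

\noindent$(ii)$ Let $U$ be a vertex set determined by $\omega$. Start from $\omega$ and, during $(1,2]$, run only the clocks in $U$. The expected number of births and mergers is at most $7\tau$.
\end{lemma}

\begin{proof}
Let $\tau_0$ be the number of clusters of $\omega_2$ that miss $\omega$. Let $\tau_1$ be $K(\omega)$ minus the number that meet $\omega$. Then $\tau=\E(\tau_0+\tau_1)$.

$(i)$ Each cluster counted by $\tau_0$ begins with a birth. The number of clusters meeting $\omega$ changes only at mergers, and then by less than $\Delta$. So $\tau\le\Delta\Theta$.

For the second bound, Lemma \ref{l:poisson} gives
$$
\sigma^2=\int_0^1\sum_xw_x\,\E\gamma_{x,s}^2\,ds,\qquad\gamma_{x,s}:=\E\bigl(D_xK(\omega)\mid\omega_{1-s}\bigr).
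$$
If $c_x(\omega_{1-s})=0$ and $sz_x\le1/2$, then $\gamma_{x,s}\ge1-sz_x\ge1/2$. Therefore
$$
\sigma^2\ge\frac14\sum_{x\notin N(\xi)}w_xe^{-z_x}\min\Bigl\{1,\frac1{2z_x}\Bigr\}\ge\frac18\int_1^2I_0(u)\,du .
$$
If $c_x(\omega_{1-s})\ge1$, then $|\gamma_{x,s}|\ge\P(c_x(\omega)\ge2\mid\omega_{1-s})$. Let $\tilde\omega$ consist of $\omega_{1-s}$ and the vertices that ring in $(1,1+s]$. Given $\omega_{1-s}$, it is an independent copy of $\omega$. For $s\le1/2$ it follows that
$$
\E\gamma_{x,s}^2\ge\P\bigl(c_x(\omega_{1-s})\ge1,\ c_x(\omega)\ge2,\ c_x(\tilde\omega)\ge2\bigr)\ge\tfrac19\,\P\bigl(c_x(\omega_{1+s})\ge2\bigr),
$$
because it suffices that the witnesses at time $1+s$ lie in $\omega_{1-s}$. So $9\sigma^2\ge\int_1^{3/2}I_2$. By \eqref{e:thin}, $\int_{3/2}^2I_2\le\frac94\int_1^{3/2}I_2$, which proves $(i)$.

$(ii)$ Let $\alpha$ be the largest number of pairwise non-adjacent vertices in $\omega_2\setminus N(\omega)$. There are at most $\alpha$ births. At least $K(\omega)-\tau_1$ clusters remain at the end, so there are at most $\alpha+\tau_1$ mergers. It suffices to show that $\E\alpha\le3\tau$.

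Regard each ring in $[0,2]$ as a separate copy of its vertex, and condition on the copies. Each copy is early (it rang in $[0,1]$) or late according to an independent fair coin. The vertices of $\xi$ are early. Fix a cluster $A$ of the whole configuration. Let $r$ be the number of early clusters in $A$, and $\alpha_A$ the contribution of $A$ to $\alpha$.

Suppose that $r\ge1$ and a late copy has no early neighbor. Flipping its coin makes it an isolated early vertex, in a configuration with $r\ge2$. Summing over copies gives
$$
\E(\alpha_A;\,r\ge1)\le\E(r;\,r\ge2)\le2\,\E(r-1)_+ .
$$
The event $r=0$ consists of at most one outcome of the coins in $A$. Compare it with an outcome whose early copies form a largest independent set of $A$. This gives $\E(\alpha_A-1;\,r=0)\le\E(r-1)_+$. Thus $\E\alpha_A\le3\,\E|r-1|$, and we sum over $A$.
\end{proof}

\subsection{A Reverse Poincar\'e Inequality}

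The Poincar\'e inequality says that $\sigma^2\le\Delta^2I(1)$. In view of Lemma \ref{l:theta} and \eqref{e:thin}, the next result is a converse.

\begin{proposition}\label{p:reverse}
For every $q\ge1$ and $0<s\le1/2$,
$$
s\,I(1-s)\le C\,(\Theta+s^qm).
$$
\end{proposition}

\begin{proof}
Put $r(s):=sI(1-s)$, so that $r(s)\le m$. It suffices to prove
\begin{equation}\label{e:recursion}
r(s)\le4^{-q}r(4s)+C\Theta,\qquad0<s\le1/8,
\end{equation}
since induction then gives $r(s)\le(8s)^qm+2C\Theta$. Let $u_0:=1-2s$.

\textit{Births.} Split the sum defining $I_0(u_0)$ according to whether $sz_x>L$ or not. For every $L>0$ we obtain
\begin{equation}\label{e:births}
sI_0(u_0)\le e^{-2L}sI_0(1-4s)+e^{3L}\int_1^{1+s}I_0\le e^{-2L}r(4s)+e^{3L}\Theta .
\end{equation}

\textit{Mergers.} Call the clusters of $\omega_{u_0}$ \textit{old}, and put $\omega^\circ_u:=\omega_{u_0+u}\cap N(\omega_{u_0})$. The expected number of discarded vertices is at most $uI_0(u_0)$, so
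\begin{equation}\label{e:discard}
\bigl|\E K(\omega_u^\circ)-\kappa(u_0+u)\bigr|\le\Delta uI_0(u_0).
\end{equation}
For an old cluster $A$, let $T_A$ be the first $u$ at which $A$ is connected in $\omega_u^\circ$ to another old cluster. Put $\zeta(u):=\E\,\#\{A:T_A\le u\}$. Every cluster of $\omega_u^\circ$ contains an old one, and joining $g\ge2$ clusters lowers the count by $g-1\in[g/2,g]$. Hence, for $u\le v$,
$$
\E\bigl(K(\omega_0^\circ)-K(\omega^\circ_u)\bigr)\le\zeta(u),\qquad
\zeta(v)-\zeta(u)\le2\,\E\bigl(K(\omega_u^\circ)-K(\omega_v^\circ)\bigr).
$$
With \eqref{e:kappa}, \eqref{e:thin} and \eqref{e:discard}, these become
\begin{align}
\tfrac14sI_2(1-s)&\le\int_{u_0}^{u_0+s}I_2\le\zeta(2s)+(\Delta+1)sI_0(u_0),\label{e:z1}\\
\zeta(v)-\zeta(u)&\le2\Delta\int_{u_0+u}^{u_0+v}I_2+4\Delta vI_0(u_0).\label{e:z2}
\end{align}

The key observation is that two new vertices always suffice to connect $A$ to another old cluster. To see this, follow a connecting path in $\omega^\circ_u$ from $A$ to its first vertex $y$ that has a neighbor in another old cluster. The preceding vertex $x$ has a neighbor in some old cluster, which must be $A$. So $x$ and $y$ make the connection.

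Condition on $\omega_{u_0}$, with conditional law $\P'$, and divide $(u_0,1]$ into $b\ge2$ equal intervals. By the observation, $T_A>2s$ if and only if no pair of intervals supplies a connection by itself. Each pair fails to do so with probability $\P'(T_A>4s/b)$. By Harris' inequality,
$$
\P'(T_A>2s)\ge\P'(T_A>4s/b)^{b^2}.
$$
The rings in $(1,1+2s]$ are independent of those in $(u_0,1]$ and have the same law, so
$$
\P'(2s<T_A\le4s)\ge\P'(T_A>2s)\,\P'(T_A\le2s).
$$
Distinguishing whether $\P'(T_A\le4s/b)$ exceeds $1/2$, we find
$$
\P'(T_A\le2s)\le2\,\P'(T_A\le4s/b)+2^{b^2}\,\P'(2s<T_A\le4s).
$$
Summing over $A$ and averaging gives $\zeta(2s)\le2\zeta(4s/b)+2^{b^2}\bigl(\zeta(4s)-\zeta(2s)\bigr)$.

By \eqref{e:z2} and \eqref{e:thin}, we have $\zeta(4s/b)\le CsI(u_0)/b\le Cr(4s)/b$ and $\zeta(4s)-\zeta(2s)\le C(\Theta+sI_0(u_0))$. Together with \eqref{e:z1} and $I_0(1-s)\le I_0(u_0)$, this yields
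$$
r(s)\le\frac Cb\,r(4s)+C\,2^{b^2}\bigl(\Theta+sI_0(u_0)\bigr).
$$
Insert \eqref{e:births}, and choose first $b$ and then $L$ large. This proves \eqref{e:recursion}.
\end{proof}

\subsection{Second Differences}

Let $\eta_x$ be the number of rings at $x$ in $[0,1]$. Following \cite{akn}, attach to each cluster $A$ of $\omega$ the fluctuation
$$
h(A):=\eta(A)-w(N(A)).
$$
As a function of $u$, the probability that $A$ is a cluster of $\omega_u$ with prescribed ring counts of total $i$ is proportional to $u^ie^{-uw(N(A))}$. Differentiating at $u=1$ and using Lemma \ref{l:poisson}, we get, for bounded $\chi$,
\begin{align}
\sum_xw_x\,\E D_x\Bigl(\sum_A\chi(\eta(A))\Bigr)&=\E\sum_A\chi(\eta(A))\,h(A),\label{e:akn1}\\
\sum_{x,y}w_xw_y\,\E D_xD_yK&=\E\sum_A\bigl(h(A)^2-\eta(A)\bigr).\label{e:akn2}
\end{align}
In \eqref{e:akn1}, $D_x$ is the effect of one extra ring at $x$.

\begin{lemma}\label{l:akn}
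$\E\sum_A|h(A)|^{3/2}\le Cm$ and $\E\sum_Ah(A)^2\le Cm\,\ell(m)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\{3/2,2\}$. A cluster with $\eta(A)=0$ is a cluster of $\xi$. It is present with probability $e^{-w(N(A))}$, so it contributes at most $w(N(A))$. These contributions add up to at most $\Delta m$.

Share the term of each other cluster equally among its rings. By the Mecke formula, these clusters contribute
$$
\sum_xw_x\,\E\,\frac{|\eta(A_x)+1-w(N(A_x))|^\gamma}{\eta(A_x)+1},
$$
where $A_x$ is the cluster of $x$ in $\omega\cup\{x\}$. Explore $A_x$ by revealing the counts $\eta_y$, $y\in N(A_x)$, one at a time. Read each count from the next unused interval, of length $w_y$, of a unit rate Poisson process $\Pi$. At the end, $\eta(A_x)=\Pi(T)$ with $T=w(N(A_x))\le m$. So the display is at most
$$
m\,\E\sup_{u\le m}\frac{|\Pi(u)+1-u|^\gamma}{\Pi(u)+1}.
$$

The range $u\le1$ contributes a constant to this expectation. For $i\ge0$, put $S_i:=2^{-i/2}\sup_{u\le2^{i+1}}|\Pi(u)+1-u|$. On $[2^i,2^{i+1}]$ the ratio is at most
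$$
2^{1-i(1-\gamma/2)}S_i^\gamma+2^iS_i^\gamma\,\one\{\Pi(2^i)<2^{i-1}\}.
$$
For $|\lambda|\le1$ we have $\E e^{\lambda(\Pi(u)-u)}\le e^{u\lambda^2}$, so Doob's inequality gives an absolute $c>0$ with
$$
\P(S_i>y+1)\le2e^{-cy^2}+2e^{-cy2^{i/2}},\qquad y>0 .
$$
Thus the $S_i$ have bounded moments, and a union bound gives $\E\max_{i\le j}S_i^2\le C\log(j+2)$. Since $\P(\Pi(2^i)<2^{i-1})\le e^{-2^i/8}$, the second terms have summable expectations. So do the first terms if $\gamma=3/2$. If $\gamma=2$, their maximum over $2^i\le m$ has expectation at most $C\ell(m)$.
\end{proof}

\begin{proposition}\label{p:second}
Let $J:=\sum_{x,y}w_xw_y\,\E|D_xD_yK|$. For $0<s\le1/2$,
$$
J\le C\,\ell(m)\,I(1-s)/s .
$$
\end{proposition}

\begin{proof}
Write $J=J^++J^-$ according to the two terms in \eqref{e:D2}.

The pairs with $c_x(\omega)=0$ contribute $\sum_{x\notin N(\xi)}w_xz_xe^{-z_x}$ to $J^-$. This is at most $m$, and also at most $I_0(1-s)/s$. Suppose instead that $c_x(\omega)\ge1$, $x\sim y$ and $\CC_x\cap\CC_y=\emptyset$. Then $y\notin\omega$. In $\omega\cup\{y\}$ we have $c_x\ge2$, and $y$ is the only neighbor of $x$ in its cluster. A configuration has at most $\Delta$ such vertices $y$ for each $x$. By the Mecke formula in $y$, these pairs contribute at most $\Delta I_2(1)$. Hence
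$$
J^-\le Cm\qquad\text{and}\qquad J^-\le C\,I(1-s)/s .
$$
The left side of \eqref{e:akn2} is $J^+-J^-$. So Lemma \ref{l:akn} shows that every system satisfies
\begin{equation}\label{e:crude}
J^+\le Cm\,\ell(m).
\end{equation}

To improve this, let $U:=\{x:c_x(\omega_{1-s})\ge2\}$. If $D_xD_yK(\omega)>0$, then $x$ and $y$ both have witnesses in $\omega$. Given $\omega$, they therefore both lie in $U$ with probability at least $(1-s)^4$, and
$$
J^+\le16\,\E\sum_{x,y\in U}w_xw_y\bigl(D_xD_yK(\omega)\bigr)_+ .
$$
Condition on $\omega_{1-s}$ and on the later rings outside $U$. Then $\omega$ is the configuration of a system with weights $sw_x\one\{x\in U\}$. Applying \eqref{e:crude} to that system gives $s^2J^+\le C\ell(m)\,s\,\E w(U)=C\ell(m)\,sI_2(1-s)$.
\end{proof}

The next lemma is needed only for the FCLT.

\begin{lemma}\label{l:compare}
Let $H_1\subset H_2$ be $\Delta$-star-free graphs on the same vertices, with cluster counts $K_1,K_2$, and let $Y:=K_1-K_2$. For every $L\ge1$,
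$$
\Var Y\le C\bigl(L\,\E Y+L^{-1/3}m\bigr).
$$
\end{lemma}

\begin{proof}
By the Poincar\'e inequality it suffices to bound $\sum_xw_x\P(D_xY\ne0)$. Inclusion of clusters maps $\CC_x$ for $H_1$ into $\CC_x$ for $H_2$. If $D_xY\ne0$, this map is not surjective or not injective.

Suppose it is not surjective. Then $x\notin\omega$. By the Mecke formula, the contribution is at most the expected number of $x\in\omega$ that are joined to some $H_2$-cluster of $\omega\setminus\{x\}$ in $H_2$ but not in $H_1$. Extend a maximal forest of $\omega$ in $H_1$ to one in $H_2$. This adds $Y$ edges, and each such $x$ is an endpoint of one of them. So the contribution is at most $2\,\E Y$.

Suppose the map is not injective. From now on, clusters and neighbors refer to $H_1$. Then $x$ neighbors two clusters that lie in the same $H_2$-cluster, and at most $2Y$ clusters share their $H_2$-cluster with another. A cluster with $\eta(A)<L$ satisfies
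$$
w(N(A))\le L+|h(A)|\le2L+L^{-1/2}|h(A)|^{3/2}.
$$
By Lemma \ref{l:akn}, the case in which one of the two clusters has $\eta(A)<L$ contributes at most $4L\,\E Y+CL^{-1/2}m$.

There remains the event $E_x$ that $x$ neighbors two clusters with $\eta(A)\ge L$. Take $\chi(i)=\min\{1,i/L\}$ in \eqref{e:akn1}. By subadditivity, $D_x\sum_A\chi(\eta(A))\le1/L-\one_{E_x}$. Moreover, $\E\sum_A\chi(\eta(A))^3\le m/L$. H\"older's inequality and Lemma \ref{l:akn} give
$$
\sum_xw_x\P(E_x)\le\frac mL+\E\sum_A\chi(\eta(A))|h(A)|\le CL^{-1/3}m .\qedhere
$$
\end{proof}

\subsection{Exploration by Least Influence}\label{s:explore}

Let $H_1,\dots,H_k$ be $\Delta$-star-free graphs on one vertex set, carrying one system. Let $K_1,\dots,K_k$ be their cluster counts, and
$$
v:=\sum_{l=1}^k\Var K_l,\qquad F:=\sum_{l=1}^k\lambda_l(K_l-\E K_l),\qquad|\lambda_l|\le1 .
$$
From now on, $\tau$, $\Theta$, $I$ and $J$ denote the sums of these quantities over the $k$ graphs. By Lemma \ref{l:theta}, $\tau\le\Delta\Theta\le Cv$.

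We may assume that $w=0$ on $\xi$. We may also assume that $p_x:=1-e^{-w_x}\le1/2$ for all $x$. Indeed, a vertex can be replaced by a clique of copies that share its weight. This preserves star-freeness, the joint law of the $K_l$, and $\tau$.

For a function $G$ of $\omega$, put $\nabla_xG:=G(\omega\cup\{x\})-G(\omega\setminus\{x\})$. Call $x$ \textit{pivotal} if $\nabla_xK_l\ne0$ for some $l$. For distinct $x,y$ of positive weight,
\begin{equation}\label{e:nabla}
\P(\nabla_xK_l\ne0)\le2\,\P(D_xK_l\ne0),\qquad\E|\nabla_x\nabla_yK_l|\le4\,\E|D_xD_yK_l| .
\end{equation}

We reveal the states of the $M$ vertices of positive weight in an order $x_1,\dots,x_M$. Let $\F_j$ be the information after $j$ steps, and $U_j$ the set of vertices still to be revealed. Write $\E_j,\Var_j,\Cov_j$ for conditioning on $\F_j$. The rule is that $x_j$ \emph{minimizes} $\P(x\text{ is pivotal}\mid\F_{j-1})$ over $x\in U_{j-1}$, with ties broken in a fixed way. Let $a_j$ be the minimum. Put $p_j:=p_{x_j}$, $\nabla_j:=\nabla_{x_j}$, and
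$$
e_j:=\sum_{y\in U_j}p_y\sum_l\E_{j-1}|\nabla_y\nabla_jK_l| .
$$
The variables $x_j,U_j,a_j,p_j,e_j$ are $\F_{j-1}$-measurable.

Given $\F_j$, the set $\omega$ is the configuration of a new system, with a larger $\xi$ and with weights $w_x\one\{x\in U_j\}$. Denote its characteristics by $m_j,\Theta_j,J_j,v_j$. For $0\le i\le M$ and $0<\eps\le1$, define the stopping time
$$
\rho_i(\eps):=\min\{j\ge i:\ j=M\text{ or }a_{j+1}>\eps\}.
$$
At this time little mass is left, however large it was at the start.

\begin{lemma}\label{l:level}
For $\rho=\rho_i(\eps)$ we have $\E\Theta_\rho\le7\tau$, $\Theta_\rho\le Cv_\rho$, and
$$
m_\rho\le C\eps^{-9/8}\,\Theta_\rho,\qquad J_\rho\le C\eps^{-1/3}\,\Theta_\rho\,\ell(\Theta_\rho).
$$
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{l:theta}$(ii)$ with $U=U_\rho$. For the rest we work in the conditional system and drop the index $\rho$. The second claim is Lemma \ref{l:theta}$(i)$.

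Every vertex of positive weight is now pivotal with probability greater than $\eps$. By \eqref{e:nabla}, \eqref{e:thin} and Proposition \ref{p:reverse} with $q=9$,
$$
\eps m\le2I(1)\le8I(1-s)\le C_1(\Theta/s+s^8m),\qquad0<s\le1/2,
$$
where we may take $C_1\ge2^7$. Choose $s$ with $2C_1s^8=\eps$. Then $s^9m\le\Theta$, which is the third claim. It follows that $I(1-s)\le C\Theta/s$, and Proposition \ref{p:second} gives $J\le Cs^{-2}\Theta\,\ell(s^{-9}\Theta)$. The last claim follows because $\ell(xy)\le C\ell(x)\ell(y)$.
\end{proof}

\begin{lemma}\label{l:sums}
Let $\Lambda:=\sum_jp_j\sqrt{a_j}\,e_j$ and $V:=1+\max_{0\le j\le M}v_j$. For $q\ge1$,
$$
\E\sum_jp_ja_j^{3/2}\le C\tau,\qquad\|\Lambda\|_q\le C\,\|V\ell(V)\|_q .
$$
\end{lemma}

\begin{proof}
Let $\eps$ run over $2^{-1},2^{-2},\dots$. If $j>i$ and $\eps<a_j\le2\eps$, then $j>\rho_i(\eps)$. So $x_j$ and all of $U_j$ lie in $U_{\rho_i(\eps)}$. Since $p_x\le w_x$,
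$$
\E\sum_jp_ja_j^{3/2}\le\sum_\eps(2\eps)^{3/2}\,\E m_{\rho_0(\eps)}\le C\tau\sum_\eps\eps^{3/8}\le C\tau .
$$
In the same way, removing the inner expectation in $e_j$ by the tower property and using \eqref{e:nabla},
$$
\E_i\sum_{j>i}p_j\sqrt{a_j}\,e_j\le C\sum_\eps\sqrt\eps\ \E_iJ_{\rho_i(\eps)}\le C\sum_\eps\eps^{1/6}\,\E_i\bigl(V\ell(V)\bigr).
$$
This holds for every $i$, so Lemma \ref{l:mart}$(ii)$ applies.
\end{proof}

\subsection{Moments and Normal Approximation}

Put $r_j:=p_j(1-p_j)$ and $\beta_j:=\one\{x_j\in\omega\}-p_j$. Any function $G$ of $\omega$ satisfies $\E_jG-\E_{j-1}G=\beta_j\,\E_{j-1}\nabla_jG$. Consequently,
\begin{equation}\label{e:cov}
\Cov(G,G')=\E\sum_jr_j\,\bigl(\E_{j-1}\nabla_jG\bigr)\bigl(\E_{j-1}\nabla_jG'\bigr).
\end{equation}
The same identity holds given $\F_{j-1}$, with $U_{j-1}$ revealed in a fixed order. As $\nabla_jF$ does not depend on the state of $x_j$, it yields
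\begin{equation}\label{e:cov2}
\bigl|\Cov_{j-1}(G,\nabla_jF)\bigr|\le e_j\max_y\|\nabla_yG\|_\infty .
\end{equation}

Let $g_j:=\E_{j-1}\nabla_jF$ and $Q:=\sum_jr_jg_j^2$. Then $|g_j|\le Ca_j$, and Lemma \ref{l:sums} gives
\begin{equation}\label{e:var.upper}
\sigma_F^2:=\Var F=\E Q\le C\tau .
\end{equation}
We also need the martingale of $Q$. We have $\E_jQ=\sum_{i\le j}r_ig_i^2+\Var_jF$, and the sum is $\F_{j-1}$-measurable. Let $F^+$ and $F^-$ be the values of $F$ with $x_j$ present and absent. Then $\E_jQ-\E_{j-1}Q=\beta_jb_j$, where
$$
b_j=\Var_{j-1}F^+-\Var_{j-1}F^-=\Cov_{j-1}(F^++F^-,\nabla_jF).
$$
Apply \eqref{e:cov2}, or else the Cauchy--Schwarz inequality together with $|F^\pm-F|\le C$. This gives the two bounds
\begin{equation}\label{e:b}
|b_j|\le Ce_j,\qquad|b_j|\le C\sqrt{a_jV}.
\end{equation}

\begin{proposition}\label{p:moments}
For $q\ge2$,
$$
\|V\|_q\le C(v+1),\qquad\|F\|_{2q}\le C\bigl(\sigma_F+(v+1)^{2/5}\bigr).
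$$
\end{proposition}

\begin{proof}
By \eqref{e:b}, $\sum_jr_jb_j^2\le C\sqrt V\Lambda$ and $|b_j|\le C\sqrt V$. Lemma \ref{l:sums} and $\ell(V)\le CV^{1/10}$ give $\|\Lambda\|_{2q/3}\le C\|V\|_q^{11/10}$. By Lemma \ref{l:mart}$(i)$ and H\"older's inequality,
\begin{equation}\label{e:Qconc}
\Bigl\|\max_j|\E_jQ-\E Q|\Bigr\|_q\le C\bigl(\|\sqrt V\|_{2q}\,\|\Lambda\|_{2q/3}\bigr)^{1/2}+C\|V\|_q^{1/2}\le C\|V\|_q^{4/5}.
\end{equation}
Use this with $F=K_l-\E K_l$ for each $l$, and note that $\Var_jF\le\E_jQ$. We get $\|V\|_q\le1+v+C\|V\|_q^{4/5}$. As $V$ is bounded, the first claim follows. For general $F$, \eqref{e:Qconc} now gives $\|Q\|_q\le\sigma_F^2+C(v+1)^{4/5}$. The second claim follows from Lemma \ref{l:mart}$(i)$ applied to $(\E_jF)$, whose increments are bounded.
\end{proof}

\begin{proposition}\label{p:stein}
If $\sigma_F>0$, then $d_W(F,\sigma_F\NN)\le C(v+1)\,\ell(v)/\sigma_F^2$.
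\end{proposition}

\begin{proof}
By Lemma \ref{l:stein} it suffices to show that
$$
\bigl|\E F\psi(F)-\sigma_F^2\,\E\psi'(F)\bigr|\le C(v+1)\ell(v)
$$
whenever $\psi'$ is $1$-Lipschitz. By \eqref{e:cov}, $\E F\psi(F)=\E\sum_jr_jg_j\nabla_j\psi(F)$. Hence the difference on the left equals
\begin{multline*}
\E\sum_jr_jg_j\bigl(\nabla_j\psi(F)-\psi'(F)\nabla_jF\bigr)\\
+\E\sum_jr_jg_j\Cov_{j-1}\bigl(\psi'(F),\nabla_jF\bigr)+\Cov\bigl(\psi'(F),Q\bigr).
\end{multline*}
We bound the three terms in absolute value. In the first, the bracket is at most $(\nabla_jF)^2$ by Taylor's formula, so the term is at most $C\,\E\sum_jp_ja_j^2\le Cv$. By \eqref{e:cov2}, the second is at most $C\,\E\sum_jp_ja_je_j\le C\,\E\Lambda$. The third equals $\E\sum_jr_jb_j\,\E_{j-1}\nabla_j\psi'(F)$. Since $|\E_{j-1}\nabla_j\psi'(F)|\le Ca_j$, it is also at most $C\,\E\Lambda$, by \eqref{e:b}.

Finally, $\ell(V)\le C\ell(v)\bigl(1+V/(v+1)\bigr)$. So Lemma \ref{l:sums} and Proposition \ref{p:moments} give $\E\Lambda\le C(v+1)\ell(v)$.
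\end{proof}

\begin{proof}[Proof of Theorem \ref{t:starfree}]
Take $k=1$ and $F=K-\E K$. The variance bounds are Lemma \ref{l:theta}$(i)$ and \eqref{e:var.upper}. The normal approximation follows from Proposition \ref{p:stein} if $\sigma\ge1$. For $\sigma<1$ it is trivial, since the distance is at most $2$.
\end{proof}

\begin{proposition}\label{p:increment}
Let $H_1\subset H_2$, $Y:=K_1-K_2$ and $\nu\ge\E K_1$, $\nu>0$. Then $\Var Y\le C\nu\,(\E Y/\nu)^{1/11}$.
\end{proposition}

\begin{proof}
Take $k=2$ and $F=Y-\E Y$. As in \eqref{e:tau.bounds}, $\tau\le4\nu$. Let $0<\eps\le1$ and $\rho=\rho_0(\eps)$, so that $a_j\le\eps$ for $j\le\rho$. Apply Lemma \ref{l:compare} to the system left at time $\rho$. With Lemmas \ref{l:level} and \ref{l:sums} we get
$$
\Var Y=\E\sum_{j\le\rho}r_jg_j^2+\E\Var_\rho Y\le C\bigl(\sqrt\eps\,\nu+L\,\E Y+L^{-1/3}\eps^{-9/8}\nu\bigr).
$$
If $\E Y=0$ there is nothing to prove. Otherwise take $\eps=(\E Y/\nu)^{2/11}$ and $L=\eps^{-5}$.
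\end{proof}

\subsection{Geometric Graph Case}\label{s:back}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\delta>0$, delete the points outside $B(0,1/\delta)$, move each remaining point by at most $\delta$ to a fixed finite grid, and replace $t$ by $t+2\delta$. This gives a system with $\xi=\emptyset$ on a $3^d$-star-free graph. The geometric graph of any given finite configuration is unchanged once $\delta$ is small. All counts involved are bounded by twice the number of points. By dominated convergence, moments, Wasserstein distances, $\tau$ and $I(u)$ converge as $\delta\to0$. So the theorem follows from Theorem \ref{t:starfree}.
\end{proof}

The same limit, taken for finitely many radii at once, transfers to geometric graphs the bound on $\|F\|_{2q}$ in Proposition \ref{p:moments}, as well as Propositions \ref{p:stein} and \ref{p:increment}. It also transfers Proposition \ref{p:reverse}, with $\sigma^2$ in place of $\Theta$.

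\begin{proof}[Proof of Theorem \ref{t:fclt}]
We drop the index $n$ and assume that $\nu\ge1$. The function $\theta(t):=\E K(t)/\nu$ is non-increasing and right-continuous on $[a,\infty)$, with values in $[0,1]$. By Theorem \ref{t:main} and \eqref{e:tau.bounds}, $\Var X(t)\le C$. Propositions \ref{p:moments} and \ref{p:increment} give
\begin{align}
\|X(t)-X(t')\|_{44}&\le C\bigl(|\theta(t)-\theta(t')|^{1/22}+\nu^{-1/10}\bigr),\label{e:incX}\\
\|Z(t)-Z(t')\|_{44}&\le C|\theta(t)-\theta(t')|^{1/22}.\label{e:incZ}
\end{align}
By \eqref{e:incZ} and Kolmogorov's criterion, $Z$ has a version that is a uniformly continuous function of $\theta(t)$. Its paths are bounded and lie in $\mathcal D[a,\infty)$.

Call the non-empty intervals $\theta^{-1}\bigl([j2^{-i},(j+1)2^{-i})\bigr)$ the cells of level $i$. There are at most $2^i+1$ of them. Let $\mathrm{osc}_i$ denote the largest oscillation of a path over such a cell. Choose $i_*$ with $\nu\le2^{i_*}<2\nu$. We claim that
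\begin{equation}\label{e:osc}
\E\,\mathrm{osc}_i(X)+\E\,\mathrm{osc}_i(Z)\le C2^{-i/44},\qquad i\le i_* .
\end{equation}
By right-continuity it suffices to prove this with $t$ restricted to an arbitrary finite set $S$. Let $\pi_jt$ and $\bar\pi_jt$ be the first and last points of $S$ in the level $j$ cell of $t$. For $j<i_*$, \eqref{e:incX} gives
$$
\E\max_{t\in S}|X(\pi_{j+1}t)-X(\pi_jt)|\le C2^{j/44}2^{-j/22}=C2^{-j/44}.
$$
On a cell of level $i_*$, the function $\E K$ varies by at most $1$. Since $K$ is monotone,
$$
|X(t)-X(\pi_{i_*}t)|\le|X(\bar\pi_{i_*}t)-X(\pi_{i_*}t)|+2\nu^{-1/2},
$$
and the maximum of the right side has mean at most $C2^{-i_*/44}$. Summing over the levels proves \eqref{e:osc} for $X$. For $Z$, use \eqref{e:incZ} at all levels $j\ge i$.

Now fix $i$ and pick one point in each cell of level $i$. Replace $X_n$ and $Z_n$ by the step functions determined by their values at these points. By \eqref{e:osc}, for large $n$ this changes $\E\Psi(X_n)$ and $\E\Psi(Z_n)$ by at most $C2^{-i/44}$, uniformly over $\Psi\in\mathrm{BL}$.

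It remains to compare two random vectors of dimension at most $2^i+1$ with the same bounded covariance matrix. Every subsequence has a further subsequence along which the dimension is constant and the covariances converge. Along it, each linear combination of the values of $X_n$ is asymptotically normal. This follows from Proposition \ref{p:stein} if the limiting variance is positive, and it is trivial otherwise. By the Cram\'er--Wold device the two vectors have the same limit, so their bounded Lipschitz distance tends to zero. Letting $i\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iid}]
Take one infinite i.i.d.\ sequence with law $P_n$. Let $K^{(i)}$ be the number of components formed by those of its first $i$ points that lie in $W_n$. Let $N$ be an independent Poisson variable with mean $n$, and put $Y:=K^{(n)}-K^{(N)}$ and $\sigma:=\sigma_n$. By Theorem \ref{t:main}, it suffices to show that $\E Y^2=o(\sigma^2)$. We have $\delta:=\sigma/\sqrt n\to0$, and we may assume that $n$ is large and $1\le\sigma\le\sqrt n$.

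Let $s:=\delta^{1/4}/2$. Proposition \ref{p:reverse} with $q=8$ gives $I(1-s)\le C\sigma^2/s$. With $\pi_i:=\P(K^{(i+1)}\ne K^{(i)})$, we have $I(1-s)=n\,\E\pi_{N'}$, where $N'$ is Poisson with mean $(1-s)n$. The witness argument and exchangeability give
$$
i(i-1)\,\pi_j\le j(j-1)\,\pi_i,\qquad2\le i\le j .
$$
As $\P(n/4\le N'\le(1-s)n)$ is bounded away from zero, $\pi_j\le C\sigma^2/(sn)$ whenever $|j-n|\le sn$. Therefore
$$
\E|Y|\le C\sqrt n\,\frac{\sigma^2}{sn}+C\,\frac{\E(N-n)^4}{(sn)^3}\le C\sigma\delta^{3/4},
$$
where we used $1/n\le\delta^2$ in the second term.

By Proposition \ref{p:moments}, $\|K^{(N)}-\E K^{(N)}\|_4\le C\sigma$. The event $|N-n|\le\sigma$ is independent of $K^{(n)}$ and has probability at least $\delta/C$. On this event $|Y|\le3^d\sigma$. Hence $\E(K^{(n)}-\E K^{(N)})^4\le C\sigma^4/\delta$, and so $\E Y^4\le C\sigma^4/\delta$. By H\"older's inequality,
$$
\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}\le C\sigma^2\delta^{1/6}=o(\sigma^2).\qedhere
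$$
\end{proof}

\section{Appendix}

The following standard results were used above.

\begin{lemma}[{\cite[Chapters 4, 19 and 20]{last:penrose}}]\label{l:poisson}
Let $\eta(u)=(\eta_x(u))$ be finitely many independent Poisson processes with rates $w_x$, and $\eta=\eta(1)$. Let $G$ have at most polynomial growth, and put $D_xG(\eta)=G(\eta+\delta_x)-G(\eta)$.

\noindent$(i)$ (Mecke formula) $\E\bigl(\eta_xG(\eta)\bigr)=w_x\,\E G(\eta+\delta_x)$.

\noindent$(ii)$ $\frac{d}{du}\E G(\eta(u))=\sum_xw_x\,\E D_xG(\eta(u))$.

\noindent$(iii)$ (Variance formula and Poincar\'e inequality)
$$
\Var G(\eta)=\int_0^1\sum_xw_x\,\E\Bigl[\E\bigl(D_xG(\eta)\mid\eta(u)\bigr)^2\Bigr]du\le\sum_xw_x\,\E\bigl[(D_xG(\eta))^2\bigr].
$$

\noindent$(iv)$ (Harris' inequality) Decreasing events of a Poisson point process are positively correlated.
\end{lemma}

\begin{lemma}\label{l:mart}
Let $(\F_j)_{0\le j\le M}$ be a filtration.

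\noindent$(i)$ (\cite[Theorem 21.1]{burkholder}) For $q\ge2$, a martingale $(S_j)$ with differences $d_j$ satisfies
$$
\Bigl\|\max_j|S_j-S_0|\Bigr\|_q\le C_q\Bigl\|\Bigl(\sum_j\E_{j-1}d_j^2\Bigr)^{1/2}\Bigr\|_q+C_q\Bigl\|\max_j|d_j|\Bigr\|_q .
$$

\noindent$(ii)$ (Garsia--Neveu lemma, \cite[VI.99]{dm}) Let $(\Lambda_j)$ be predictable and non-decreasing with $\Lambda_0=0$, and let $Y\ge0$. If $\E_i(\Lambda_M-\Lambda_i)\le\E_iY$ for all $i$, then $\|\Lambda_M\|_q\le q\|Y\|_q$ for $q\ge1$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.4]{cgs}, rescaled}]\label{l:stein}
If $F$ is centered with variance $\sigma^2>0$, then
$$
d_W(F,\sigma\NN)\le2\sigma^{-2}\sup_\psi\bigl|\E F\psi(F)-\sigma^2\,\E\psi'(F)\bigr|,
$$
where the supremum is over functions $\psi$ with bounded, $1$-Lipschitz derivative.
\end{lemma}

\end{document}
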